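\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathfrak A}
\newcommand{\LL}{\mathbb L}
\newcommand{\KK}{\mathbb K}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\B}{\mathcal B}
\newcommand{\rr}{\mathbb R}
\newcommand{\cc}{\mathbb C}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{id}

\begin{document}
\title{Matrix algebras converge to symplectic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

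\begin{abstract}
We prove that the matrix algebras obtained by Berezin--Toeplitz quantization of a closed symplectic manifold converge to that manifold as quantum metric spaces. No symmetry is assumed, and any Riemannian metric can be prescribed as the limit. The matrix algebras are metrized by the Dirac operators used in matrix models. At level $k$, the quantum Gromov--Hausdorff distance, its complete version and the propinquity all have exact order $k^{-1/2}$. The Dirac operators converge as well, in a norm resolvent sense. The main step is to show that the Berezin transform is a matricial approximation in the sense of Kaad.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Rieffel introduced the quantum Gromov--Hausdorff distance, \cite{Rie:GHQ}, partly to give a meaning to the assertion, common in physics, that a sequence of matrix algebras converges to a manifold. He proved this assertion for the two-sphere and for integral coadjoint orbits, \cite{Rie:MAS}. He later strengthened the result so as to cover the Leibniz rule, the matrix levels and the seminorms defined by Dirac operators, \cite{Rie:LSM,Rie:MBM,Rie:DOM}. There is a parallel theory for fuzzy tori, \cite{Lat:AQT,JRZ}, and here Latr\'emoli\`ere has also obtained the convergence of spectral triples, \cite{Lat:CST,Lat:TWI}.

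The matrix algebras in Rieffel's theorem come from Berezin--Toeplitz quantization. This procedure is available for every closed symplectic manifold with integral symplectic class, \cite{BMS,GU,MM:GBK}. The convergence theorems above are much more restricted, because they use a transitive group action twice. The action supplies the metric on the matrix algebra, and averaging over it shows that a matrix is close to the quantization of its symbol. Related results on quantum spheres, truncations and smoothings also depend on the action of a group or a quantum group, \cite{AKK,LvS,CGH}.

To the best of our knowledge, the following question has therefore remained open, even for surfaces of genus at least two:
\medskip

\emph{Do the Berezin--Toeplitz matrix algebras of an arbitrary closed K\"ahler or symplectic manifold converge to that manifold as quantum metric spaces?}
\medskip

Part of the question is to say how the matrix algebras should be metrized, and we use the prescription of matrix models, \cite{GP,IKKT,Ste}. Let $\A_k$ be the matrix algebra at level $k$. Choose an embedding $x=(x_1,\ldots,x_m):M\to\rr^m$, and let $X_j\in\A_k$ be the quantization of $x_j$. With Clifford generators $\gamma_1,\ldots,\gamma_m$, put
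\[
D_k=2\pi k\sum_{j=1}^m[X_j,\,\cdot\,]\otimes\gamma_j .
\]
The classical counterpart is an operator $D$ of Dirac type on $M$, built from the Hamiltonian vector fields of the coordinates. It determines a Riemannian metric $G$. Every Riemannian metric arises from a suitable embedding, and an isometric embedding of a K\"ahler manifold returns the K\"ahler metric. Our answer is as follows.

\begin{thm}\label{t:main}
Let $(M,\omega)$ be a closed connected symplectic manifold with a prequantum line bundle and a compatible almost complex structure, and let $x:M\to\rr^m$ be a smooth embedding. There are constants $c,C>0$ such that the following holds for all sufficiently large $k$:
\begin{enumerate}
\item the finite spectral triple defined by $\A_k$ and $D_k$ is a matrix spectral metric space;
\item its distance to $(M,G)$ lies between $ck^{-1/2}$ and $Ck^{-1/2}$, for Rieffel's quantum Gromov--Hausdorff distance, for Kerr's complete distance and for Latr\'emoli\`ere's quantum propinquity;
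\item the Toeplitz map $T$ and the symbol map $\sigma$ satisfy
\[
\big\|(D_k+i)^{-1}-T(D+i)^{-1}\sigma\big\|\leq Ck^{-1/2}.
\]
\end{enumerate}
Moreover, the eigenvalues of $D_k$ converge to those of $D$, with multiplicities.
\end{thm}

We also prove convergence for an intrinsic seminorm, which involves no embedding (Theorem \ref{t:intrinsic}), and for products with an arbitrary matrix compact quantum metric space (Theorem \ref{t:product}). We make no claim about the spectral propinquity of \cite{Lat:PMS}.

Our approach is taken from Kaad's paper \cite{Kaa}. There, a quantum metric is controlled by completely positive maps of finite rank whose defect is bounded by the seminorm, with one constant for all matrix sizes. This formulation makes no reference to a group, and we verify it directly for the Berezin transform. The central estimate is
\begin{equation}\label{eq:central}
\|A-T\sigma(A)\|\leq Ck^{1/2}\max_j\big\|[X_j,A]\big\| ,
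\end{equation}
which holds for \emph{every} matrix $A$ over $\A_k$. In other words, a matrix which almost commutes with the quantized coordinates is almost a Toeplitz operator.

To prove \eqref{eq:central}, we divide the integral kernel of $A$ by the Bergman kernel. The quotient is almost holomorphic in the first variable and almost antiholomorphic in the second, and the commutators with the $X_j$ control its derivatives in the remaining directions. It is therefore almost constant at the scale $k^{-1/2}$. An averaging argument disposes of the larger scales. The same proof works for the Hilbert--Schmidt norm, and this gives the convergence of the Dirac operators.

Several ingredients come from earlier work. The analytic input is the Bergman kernel expansion of Dai, Liu and Ma, \cite{DLM}, extended to the symplectic setting used here by Ma and Marinescu and by Kordyukov, \cite{MM:GBK,Kor}. Our comparison of Toeplitz and prequantum operators is a form of Tuynman's formula, \cite{Tuy}. Commutator estimates for symbols of finite regularity appear in \cite{BMMP,CP}, and the spectrum of the Berezin transform is studied in \cite{IKPS}. The passage from approximately inverse positive maps to distance estimates follows \cite{Rie:MAS,Sui}, and the bridge built from coherent states is Rieffel's, \cite{Rie:LSM,Rie:MBM}.

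\subsection{Standing conventions}
The letter $C$ denotes a constant which may change from line to line. It may depend on the geometric data and on a fixed Hamiltonian or vector field. It never depends on $k$, on the matrix size $s$, or on the element being estimated. All statements are made for $k\geq k_0$, where $k_0$ has the same dependence.

Linear maps are applied entrywise to matrices without a change of notation. We abbreviate ``unital completely positive'' to ucp.

\section{Preliminaries}

\subsection{Matrix compact quantum metric spaces}
Let $\X$ be an operator system. A \emph{Lipschitz operator seminorm} on $\X$ is a sequence $\LL$ of $*$-invariant seminorms $\LL_s$ on $M_s(\X)$ which vanish on scalar matrices and satisfy Ruan's two axioms. A unital spectral triple with Dirac operator $D$ gives the example $\LL_s(a)=\|[D^{\oplus s},a]\|$. The next definition is from \cite{Kaa}, in the special case that we need.

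\begin{dfn}
A ucp map $\Phi:\X\to\X$ of finite rank is a \emph{matricial $\ep$-approximation} if $\|a-\Phi(a)\|\leq\ep\,\LL_s(a)$ for all $s$ and all $a\in M_s(\X)$. The pair $(\X,\LL)$ has \emph{uniformly finite diameter} if, for some constant $C$, every $a\in M_s(\X)$ lies within $C\,\LL_s(a)$ of a scalar matrix.
\end{dfn}

If $(\X,\LL)$ has uniformly finite diameter and admits matricial $\ep$-approximations for all $\ep>0$, then it is a \emph{matrix compact quantum metric space}. In this case $(\X,\LL_1)$ is a compact quantum metric space in Rieffel's sense. A spectral triple whose seminorms define a matrix compact quantum metric space is called a \emph{matrix spectral metric space}.

Given two matrix compact quantum metric spaces $(\X,\LL)$ and $(\Y,\KK)$, put
\[
(\LL\otimes1)_s(z)=\sup\big\{\LL_{st}\big((1\otimes\varphi)(z)\big)\mid t\geq1,\ \varphi:\Y\to M_t(\cc)\text{ ucp}\big\},
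\]
and define $1\otimes\KK$ symmetrically. The norm on the minimal tensor product is a supremum over the same slices. By \cite[Section 6]{Kaa}, the maximum of $\LL\otimes1$ and $1\otimes\KK$ makes $\X\otimes\Y$ a matrix compact quantum metric space.

\subsection{Distances between quantum metric spaces}
Let $(\X,L)$ and $(\X',L')$ be compact quantum metric spaces. We write $\B(L)$ for the set of selfadjoint elements $a$ with $L(a)\leq1$.

A Lip-norm $\widetilde L$ on the selfadjoint part of $\X\oplus\X'$ is \emph{admissible} if its two quotient seminorms are $L$ and $L'$. It defines the metric $\sup\{\|\varphi(z)-\psi(z)\|\mid z\in\B(\widetilde L)\}$ on the ucp maps from $\X\oplus\X'$ to $M_s(\cc)$. Let $h_s$ be the resulting Hausdorff distance between the ucp maps on $\X$ and those on $\X'$. Rieffel's distance and Kerr's complete distance, \cite{Rie:GHQ,Ker}, are
\[
\dist_q=\inf_{\widetilde L}h_1\qquad\text{and}\qquad\dist_c=\inf_{\widetilde L}\,\sup_sh_s .
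\]

The quantum propinquity $\Lambda$ is defined for lower semicontinuous Leibniz Lip-norms on $C^*$-algebras. We use two facts from \cite{Lat:QGP}. The first is that $\dist_q\leq2\Lambda$. The second is that $\Lambda\leq\ep$ whenever the two algebras embed unitally in a $C^*$-algebra $\mathfrak D$ containing a projection $P$ such that:
\begin{enumerate}
\item the Hausdorff distance between $\B(L)P$ and $P\B(L')$ is at most $\ep$;
\item every state of either algebra is within Monge--Kantorovich distance $\ep$ of the restriction of a state $\varphi$ of $\mathfrak D$ with $\varphi(P)=1$.
\end{enumerate}

\subsection{Berezin--Toeplitz quantization}
From now on, $(M,\omega)$ is a closed connected symplectic manifold of dimension $2n\geq2$, and $\mathcal L$ is a Hermitian line bundle with a unitary connection $\nabla$ of curvature $-2\pi i\omega$. We fix a compatible almost complex structure $J$. The metric $g=\omega(\cdot,J\cdot)$ has distance function $d$ and volume form $\omega^n/n!$, and we integrate with respect to this form. We put
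\[
\hbar=\frac1{2\pi k}\qquad\text{and}\qquad w(p,q)=1+\sqrt k\,d(p,q).
\]

There is a constant $C_0$ such that the spectrum of $\nabla^*\nabla-2\pi nk$ on $L^2(M,\mathcal L^k)$ lies in $[-C_0,C_0]\cup[4\pi k-C_0,\infty)$, see \cite{GU,MM:GBK}. Let $H_k$ be the finite dimensional spectral subspace for $[-C_0,C_0]$. If $J$ is integrable and $k$ is large, this is the space of holomorphic sections of $\mathcal L^k$. We denote the orthogonal projection onto $H_k$ by $\Pi$ and its smooth kernel by $\Pi(p,q)$.

The following statement is the leading term of the off-diagonal expansion of this kernel. See \cite{DLM} and \cite[Sections 4.1--4.2]{MM:HMI} for the K\"ahler case, and \cite{MM:GBK,Kor} for the general case.

\begin{thm}\label{t:bergman}
There is an $\ep_0>0$ such that the following holds for every $N$:
\begin{enumerate}
\item If $d(p,q)\geq\ep_0$, then $\Pi(p,q)$ and its first covariant derivatives are bounded by $C_Nk^{-N}$.
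\item Let $q\in M$, write $p=\exp_qZ$ with $|Z|\leq\ep_0$, and trivialize $\mathcal L$ by parallel transport along the geodesics from $q$. For $|\alpha|\leq1$ we have, uniformly in $q$,
\[
\Big|\partial_Z^\alpha\Big(k^{-n}\Pi(p,q)-e^{-\pi k|Z|^2/2}\Big)\Big|\leq C_N\,k^{(|\alpha|-1)/2}\,w(p,q)^{-N}.
\]
\end{enumerate}
\end{thm}

In particular, $\rho(p):=\Pi(p,p)=k^n(1+O(k^{-1/2}))$. Let $\A_k=\End(H_k)$, viewed as the algebra of operators $A=\Pi A\Pi$ on $L^2(M,\mathcal L^k)$. The \emph{coherent state} $P_p\in\A_k$ is the projection onto the line spanned by $\Pi(\cdot,p)$. The \emph{Toeplitz map} and the \emph{symbol map} are
\[
T(f)=\Pi f\Pi\qquad\text{and}\qquad\sigma(A)(p)=\Tr(AP_p)=A(p,p)/\rho(p).
\]
Both are ucp, and $\sigma(A)$ is a smooth function.

\subsection{Spectral triples from embeddings}
For $h\in C^\infty(M,\rr)$, the Hamiltonian vector field $\xi_h$ is defined by $\omega(\xi_h,\cdot)=dh$. It is divergence free. Its quantum counterpart is the derivation
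\[
\delta_h(A)=(i\hbar)^{-1}[T(h),A]\qquad A\in\A_k .
\]

Fix a smooth embedding $x:M\to\rr^m$, and write $X_j=T(x_j)$, $\xi_j=\xi_{x_j}$ and $\delta_j=\delta_{x_j}$. The fields $\xi_j$ span every tangent space. The formula
\[
|df|_G^2=\sum_{j=1}^m\xi_j(f)^2=|dx(\xi_f)|^2\qquad f\in C^\infty(M,\rr)
\]
therefore defines a Riemannian metric $G$. It is the effective metric of the physics literature, \cite{Ste}. If $x$ is isometric for $g$, then $G=g$. An arbitrary metric $G$ is obtained by applying Nash's embedding theorem to the metric $v\mapsto|\omega(v,\cdot)|_G^2$.

Let $\gamma_1,\ldots,\gamma_m$ be anticommuting selfadjoint unitaries on a finite dimensional Hilbert space $\Sigma$. Give $\A_k$ the inner product $k^{-n}\Tr(A^*B)$, for which each $\delta_j$ is skew-adjoint. We define
\[
D_k=i\sum_j\delta_j\otimes\gamma_j\ \text{ on }\A_k\otimes\Sigma\qquad\text{and}\qquad D=i\sum_j\xi_j\otimes\gamma_j\ \text{ on }L^2(M)\otimes\Sigma .
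\]
The operator $D$ is elliptic, and it is selfadjoint on the Sobolev space $H^1$. Letting $\A_k$ and $C^\infty(M)$ act by left multiplication, we get two unital spectral triples, with operator seminorms
\[
\LL^k_s(A)=\Big\|\sum_j\delta_j(A)\otimes\gamma_j\Big\|\qquad\text{and}\qquad\LL_s(f)=\Big\|\sum_j\xi_j(f)\otimes\gamma_j\Big\| .
\]
Taking anticommutators with $\gamma_j$ shows that
\begin{equation}\label{eq:clifford}
\max_j\|\delta_j(A)\|\leq\LL^k_s(A)\leq m\max_j\|\delta_j(A)\| ,
\end{equation}
and similarly for $\LL_s$. For real $f$, the number $\LL_1(f)$ is the Lipschitz constant $\Lip_G(f)$. By $(M,G)$ we mean the compact quantum metric space defined by $\Lip_G$ on all Lipschitz functions.

\section{Localized operators and commutator estimates}
In this section and the next, we treat two norms at once, indexed by $r\in\{2,\infty\}$.
\begin{itemize}
\item For $r=\infty$, functions and operators have coefficients in $M_s(\cc)$, with $s$ arbitrary, and $\|\cdot\|_\infty$ is the $C^*$-norm.
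\item For $r=2$ we take $s=1$. We use the $L^2$-norm for functions, and the norm $\|Y\|_2=(k^{-n}\Tr(Y^*Y))^{1/2}$ for operators on $L^2(M,\mathcal L^k)$.
\end{itemize}
We write $\|df\|_r$ for the $L^r$-norm of $p\mapsto\sup_{|v|_g=1}\|df_p(v)\|$. It is comparable to $\max_j\|\xi_j(f)\|_r$. We also put $\|\delta A\|_r=\max_j\|\delta_j(A)\|_r$.

\subsection{Localized operators}
\begin{dfn}
A sequence $K$ of operators on the spaces $L^2(M,\mathcal L^k)$, with continuous kernels, is \emph{localized} if for every $N$ there is a constant $C_N$ such that $|K(p,q)|\leq C_Nk^nw(p,q)^{-N}$.
\end{dfn}

The projection $\Pi$ is localized by Theorem \ref{t:bergman}. For $N>2n$, the integrals $\int k^nw(p,q)^{-N}dq$ are uniformly bounded. Localized operators are therefore uniformly bounded, by the Schur test. Their adjoints are localized, and so are their products, because $w(p,q)\leq w(p,u)w(u,q)$.

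\begin{lemma}\label{l:local}
Let $K$ and $K'$ be localized, and let $f$ be smooth.
\begin{enumerate}
\item We have $\|Kf\|_r\leq C\|f\|_r$ and $\|[K,f]\|_r\leq Ck^{-1/2}\|df\|_r$.
\item Let $e$ be a function on $M\times M$ satisfying the bounds of a localized kernel, and suppose that $\int e(p,q)\,dq=0$ for all $p$. Then
\[
\Big\|\int e(\cdot,q)f(q)\,dq\Big\|_r\leq Ck^{-1/2}\|df\|_r .
\]
\item For every operator $Y$ with $\|Y\|_r<\infty$ there is a function $\mu\geq0$ on $M$ such that $\|\mu\|_r\leq C\|Y\|_r$ and $\|(KYK')(p,q)\|\leq k^n\mu(q)$ for all $p,q$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first inequality in (1) is immediate. The kernel of $[K,f]$ is $K(p,q)(f(q)-f(p))$, and in (2) we may replace $f(q)$ by $f(q)-f(p)$. For $r=\infty$, both estimates now follow from $\|f(p)-f(q)\|\leq k^{-1/2}w(p,q)\|df\|_\infty$, using the Schur test in (1).

For $r=2$, they follow, using the Cauchy--Schwarz inequality in (2), from
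\[
\iint k^nw(p,q)^{-N}|f(p)-f(q)|^2\,dp\,dq\leq Ck^{-1}\|df\|_2^2\qquad N>2n+2 .
\]
To see this inequality, write $q=\exp_p(tv)$ with $|v|=1$ and $t=d(p,q)$. The Jacobian is at most $Ct^{2n-1}$. The geodesic flow preserves the Liouville measure, so the integral of $|f(p)-f(\exp_ptv)|^2$ over the unit sphere bundle is at most $Ct^2\|df\|_2^2$. It remains to integrate in $t$.

For (3), notice that $(KYK')(p,q)=K(p,\cdot)\,Y\,K'(\cdot,q)$, and that both $K(p,\cdot)$ and $K'(\cdot,q)$ have $L^2$-norm at most $Ck^{n/2}$. We take $\mu(q)=Ck^{-n/2}\|YK'(\cdot,q)\|$. Then $\|\mu\|_\infty\leq C\|Y\|_\infty$ and $\|\mu\|_2=C\|YK'\|_2\leq C\|Y\|_2$.
\end{proof}

Parts (1) and (3) show that $T$ and $\sigma$ are uniformly bounded for both norms. The proof of (2), applied to $\sigma T(f)(p)-f(p)=\int\rho(p)^{-1}|\Pi(p,q)|^2(f(q)-f(p))\,dq$, gives
\begin{equation}\label{eq:berezin}
\|f-\sigma T(f)\|_r\leq Ck^{-1/2}\|df\|_r .
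\end{equation}
For a real Lipschitz function $f$, the decay of $\Pi(\cdot,p)$ also gives
\begin{equation}\label{eq:coherent}
\big\|(T(f)-f(p))P_p\big\|\leq\big\|(f-f(p))P_p\big\|\leq Ck^{-1/2}\Lip_G(f).
\end{equation}

\subsection{Prequantum operators}
For $h\in C^\infty(M,\rr)$, the Kostant--Souriau operator is
\[
Q_h=h+i\hbar\nabla_{\xi_h}.
\]
It is symmetric, and it satisfies the exact relation $[Q_h,f]=i\hbar\,\xi_h(f)$. We compare it with the Toeplitz operator by putting
\[
S_h=\hbar^{-1}\big(Q_h\Pi-T(h)\big).
\]

\begin{lemma}\label{l:prequantum}
If $V$ is a smooth vector field of type $(0,1)$, then $\nabla_V\Pi$ and $\Pi\nabla_{\overline V}$ are localized. For every $h\in C^\infty(M,\rr)$, the operator $S_h$ is localized.
\end{lemma}
\begin{proof}
By Theorem \ref{t:bergman} (1), it suffices to estimate derivatives of the kernel at $p=\exp_qZ$ with $|Z|\leq\ep_0$. Let $V$ be any smooth complex vector field. In the radial trivialization we have $\nabla_V=\partial_V-i\pi k\,\omega_q(Z,V_q)+O(k|Z|^2)$, and the coefficients of $V$ are $V_q+O(|Z|)$. Hence Theorem \ref{t:bergman} (2) gives, for every $N$,
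\begin{equation}\label{eq:derivative}
(\nabla_V\Pi)(p,q)=-\pi k\big(g_q(Z,V_q)+i\omega_q(Z,V_q)\big)\Pi(p,q)+O(k^nw^{-N}).
\end{equation}
If $JV=-iV$, the main term vanishes, so $\nabla_V\Pi$ is localized. The same then holds for $\Pi\nabla_{\overline V}=-(\nabla_V\Pi)^*-\Pi\operatorname{div}\overline V$. Splitting $\xi_h$ into its two types, we conclude that $\Pi\nabla_{\xi_h}\Pi$ is localized.

Next take $V=\xi_h$ in \eqref{eq:derivative}. We have $\omega_q(Z,\xi_h)=-dh_q(Z)$ and $g_q(Z,\xi_h)=b(p,q)$, where $b(p,q):=dh_q(J\exp_q^{-1}p)$. Since $h(p)-h(q)=dh_q(Z)+O(|Z|^2)$, we get
\[
(Q_h\Pi)(p,q)=\tfrac12\big(h(p)+h(q)-i\,b(p,q)\big)\Pi(p,q)+O(k^{n-1}w^{-N}).
\]
Taking adjoints gives the same formula for $\Pi Q_h$, with $-b(q,p)$ in place of $b(p,q)$. As $b(p,q)+b(q,p)=O(d(p,q)^2)$, the operator $\hbar^{-1}[Q_h,\Pi]$ is localized. The lemma now follows from the identity
\[
S_h=\hbar^{-1}[Q_h,\Pi]\Pi+i\,\Pi\nabla_{\xi_h}\Pi .\qedhere
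\]
\end{proof}

Let $A$ be a matrix over $\A_k$. Since $Q_h\Pi=T(h)+\hbar S_h$ and $\Pi Q_h=T(h)+\hbar S_h^*$, we have
\begin{equation}\label{eq:QA}
(i\hbar)^{-1}[Q_h,A]=\delta_h(A)-i(S_hA-AS_h^*).
\end{equation}
Integration by parts shows that the left hand side has the kernel
\begin{equation}\label{eq:Qkernel}
\Big(\nabla^p_{\xi_h}+\nabla^q_{\xi_h}+(i\hbar)^{-1}\big(h(p)-h(q)\big)\Big)A(p,q),
\end{equation}
where the superscript indicates which variable is differentiated.

We can now compare the classical and quantum derivations. It is important that only one derivative of $f$ enters the error terms.

\begin{prop}\label{p:corr}
Let $h\in C^\infty(M,\rr)$. For every smooth $f$ and every $A$ we have
\begin{align}
\big\|\delta_h(T(f))-T(\xi_h(f))\big\|_r&\leq Ck^{-1/2}\|df\|_r ,\label{eq:corrT}\\
\big\|\xi_h(\sigma(A))-\sigma(\delta_h(A))\big\|_r&\leq C\|A-T(f)\|_r+Ck^{-1/2}\|df\|_r .\label{eq:corrS}
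\end{align}
\end{prop}
\begin{proof}
Write $S=S_h$. We have
\[
[T(h),T(f)]=(\Pi Q_h-\hbar S^*)f\Pi-\Pi f(Q_h\Pi-\hbar S)=i\hbar\,T(\xi_h(f))-\hbar(S^*f\Pi-\Pi fS).
\]
The case $f=1$ shows that $S^*\Pi=\Pi S$. Consequently
\begin{equation}\label{eq:defect}
\delta_h(T(f))-T(\xi_h(f))=i\big([S^*,f]\Pi-[\Pi,f]S\big),
\end{equation}
and \eqref{eq:corrT} follows from Lemma \ref{l:local} (1).

Put $E(A)=\xi_h(\sigma(A))-\sigma(\delta_h(A))$. On the diagonal, the kernel \eqref{eq:Qkernel} is the derivative along $\xi_h$ of the function $p\mapsto A(p,p)$. Applying \eqref{eq:QA} to $A=\Pi$ gives $|\xi_h(\rho)|\leq Ck^n$, and for general $A$ it gives
\[
E(A)(p)=-\frac{i}{\rho(p)}\big(SA\Pi-\Pi AS^*\big)(p,p)-\frac{\xi_h(\rho)(p)}{\rho(p)^2}\,(\Pi A\Pi)(p,p).
\]
By Lemma \ref{l:local} (3), we get $\|E(A)\|_r\leq C\|A\|_r$. The same formula shows that $E(T(f))(p)=\int e(p,q)f(q)\,dq$, where $e$ satisfies the bounds of a localized kernel. Moreover $\int e(p,q)\,dq=E(\Pi)(p)=0$, so Lemma \ref{l:local} (2) applies. Writing $A=(A-T(f))+T(f)$ proves \eqref{eq:corrS}.
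\end{proof}

\section{Approximation by the Berezin transform}
Our aim is now to prove \eqref{eq:central}. We first examine the kernel of a matrix at distances of order $k^{-1/2}$ from the diagonal.

\begin{lemma}\label{l:near}
Let $R>0$. There are constants $C_R$ and $k_R$ with the following property. For $k\geq k_R$ and every $A$ there is a function $\mu\geq0$ such that $\|\mu\|_r\leq C(\|\delta A\|_r+\|A\|_r)$ and
\[
\big\|A(p,q)-\Pi(p,q)\,\sigma(A)(q)\big\|\leq C_R\,k^{n-1/2}\mu(q)\qquad\text{whenever }d(p,q)\leq Rk^{-1/2}.
\]
\end{lemma}
\begin{proof}
Let $U\subseteq M\times M$ be the set where $d(p,q)\leq Rk^{-1/2}$. For large $k$, Theorem \ref{t:bergman} gives $|\Pi(p,q)|\geq\frac12e^{-\pi R^2/2}k^n$ on $U$. We may thus write $A(p,q)=F(p,q)\Pi(p,q)$ on $U$, with a smooth matrix valued function $F$. Notice that $F(q,q)=\sigma(A)(q)$.

Consider the following $3m$ operations on kernels:
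\[
A\mapsto(i\hbar)^{-1}[Q_{x_j},A],\qquad A\mapsto\nabla_{\xi_j^{0,1}}\,A,\qquad A\mapsto-A\,\nabla_{\xi_j^{1,0}} .
\]
Each of them is a first order differential operator $\mathcal D$ on $M\times M$, and it satisfies
\begin{equation}\label{eq:leibniz}
\mathcal D(F\Pi)=F\,\mathcal D(\Pi)+V_{\mathcal D}(F)\,\Pi .
\end{equation}
The vector fields $V_{\mathcal D}$ are $(\xi_j,\xi_j)$, $(\xi_j^{0,1},0)$ and $(0,\xi_j^{1,0})$, respectively. They do not depend on $k$. At a point of the diagonal, their complex span contains $(v,v)$, $(v^{0,1},0)$ and $(0,v^{1,0})$ for every complex tangent vector $v$, so it is the whole complexified tangent space. By compactness, every unit tangent vector in a fixed neighbourhood of the diagonal is a combination of the $V_{\mathcal D}$ with bounded coefficients. This neighbourhood contains $U$ for large $k$.

Recall that $A=\Pi A\Pi$. By \eqref{eq:QA} and Lemma \ref{l:prequantum}, each $\mathcal D(A)$ is a sum of at most three terms $KYK'$, where $K$ and $K'$ are localized and $Y$ is either $A$ or some $\delta_j(A)$. In particular, $\mathcal D(\Pi)$ is localized. Lemma \ref{l:local} (3) provides a function $\mu$ of the required size such that both $\|A(p,q)\|$ and all the $\|\mathcal D(A)(p,q)\|$ are at most $k^n\mu(q)$.

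It follows that $\|F(p,q)\|\leq C_R\,\mu(q)$ on $U$. From \eqref{eq:leibniz} we obtain the same kind of bound for each $V_{\mathcal D}(F)$, and hence for $dF$. Integrating in the first variable along a minimizing geodesic from $q$ to $p$ gives
\[
\|F(p,q)-F(q,q)\|\leq C_R\,k^{-1/2}\mu(q).
\]
Multiplying by $\Pi(p,q)$ proves the lemma.
\end{proof}

We treat the larger distances by the familiar device of averaging over conjugations. For $B=\Pi B\Pi$ we have $[x_j,B]=[X_j,B]+[x_j,\Pi]B+B[x_j,\Pi]$, and therefore
\begin{equation}\label{eq:position}
\|[x_j,B]\|_r\leq\hbar\|\delta_j(B)\|_r+Ck^{-1/2}\|B\|_r .
\end{equation}

\begin{lemma}\label{l:far}
There are a constant $R>0$ and, for each $k$, a linear map $\Gamma$ on operators such that:
\begin{enumerate}
\item $\Gamma$ is contractive for $\|\cdot\|_r$;
\item $\Gamma$ multiplies kernels by a function of modulus at most one, which vanishes for $d(p,q)>Rk^{-1/2}$;
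\item $\|B\|_r\leq2\|\Gamma(B)\|_r+Ck^{-1/2}\|\delta B\|_r$ for every $B=\Pi B\Pi$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a smooth positive definite function $\chi$ on $\rr^m$ which is supported in the unit ball and has $\chi(0)=1$. Then $\chi(u)=\int e^{i\langle t,u\rangle}d\nu(t)$ for a probability measure $\nu$ with finite first moment. For $\theta>0$, put
\[
\Gamma(Y)=\int e^{i\theta\sqrt k\langle t,x\rangle}\,Y\,e^{-i\theta\sqrt k\langle t,x\rangle}\,d\nu(t).
\]
This map is contractive, and it multiplies kernels by $\chi\big(\theta\sqrt k(x(p)-x(q))\big)$. Since $x$ is an embedding, we have $d(p,q)\leq C|x(p)-x(q)|$. Hence (2) holds with $R=C/\theta$.

For a bounded selfadjoint operator $y$ we have $\|e^{iy}Be^{-iy}-B\|_r\leq\|[y,B]\|_r$. Together with \eqref{eq:position}, this gives
\[
\|B-\Gamma(B)\|_r\leq C\theta\big(k^{-1/2}\|\delta B\|_r+\|B\|_r\big),
\]
where $C$ is independent of $\theta$. We obtain (3) by fixing $\theta$ such that $C\theta\leq1/2$.
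\end{proof}

The two lemmas combine to give the central estimate. We write $\bar f$ for the mean value of a function $f$.

\begin{thm}\label{t:approx}
Let $r\in\{2,\infty\}$. For every $A$, the symbol $f=\sigma(A)$ satisfies
\begin{align}
\|A-T(f)\|_r&\leq Ck^{-1/2}\|\delta A\|_r ,\label{eq:A1}\\
\|df\|_r+\|A-\bar f\|_r&\leq C\|\delta A\|_r ,\label{eq:A2}\\
\big\|\xi_j(f)-\sigma(\delta_j(A))\big\|_r&\leq Ck^{-1/2}\|\delta A\|_r .\label{eq:A3}
\end{align}
\end{thm}
\begin{proof}
Subtracting a scalar matrix from $A$, we may assume that $\bar f=0$. Put $B=A-T(f)$, $a=\|\delta A\|_r$ and $b=\|B\|_r$.

From \eqref{eq:corrS} we get $\|df\|_r\leq C(a+b)+Ck^{-1/2}\|df\|_r$, and the last term can be absorbed for large $k$. Since $M$ is connected and $\bar f=0$, we have $\|f\|_r\leq C\|df\|_r$. Also, \eqref{eq:corrT} gives $\|\delta T(f)\|_r\leq C\|df\|_r$. Altogether,
\begin{equation}\label{eq:boot}
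\|df\|_r+\|A\|_r+\|\delta B\|_r\leq C(a+b).
\end{equation}

Let $R$ and $\Gamma$ be as in Lemma \ref{l:far}, and decompose
\[
B=(A-\Pi f)+\Pi[\Pi,f].
\]
The second term has norm at most $Ck^{-1/2}\|df\|_r$. By Lemma \ref{l:near}, the kernel of $\Gamma(A-\Pi f)$ is bounded by $Ck^{n-1/2}\mu(q)$. This kernel vanishes for $d(p,q)>Rk^{-1/2}$, and balls of radius $Rk^{-1/2}$ have volume at most $Ck^{-n}$. Using the Schur test for $r=\infty$ and direct integration for $r=2$, we find that
\[
\|\Gamma(A-\Pi f)\|_r\leq Ck^{-1/2}\|\mu\|_r\leq Ck^{-1/2}(a+\|A\|_r).
\]
Lemma \ref{l:far} (3) and \eqref{eq:boot} now give $b\leq Ck^{-1/2}(a+b)$. For large $k$ this proves \eqref{eq:A1}. Then \eqref{eq:A2} follows from \eqref{eq:boot}, and \eqref{eq:A3} follows from \eqref{eq:corrS}.
\end{proof}

We close the section by restating these estimates in terms of operator seminorms. This proves part (1) of Theorem \ref{t:main}.

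\begin{thm}\label{t:matrix}
The pairs $(\A_k,\LL^k)$ and $(C^\infty(M),\LL)$ are matrix compact quantum metric spaces. There are ucp maps $T':C^\infty(M)\to\A_k$ and $\sigma':\A_k\to C^\infty(M)$ such that:
\begin{enumerate}
\item $\LL^k_s(T'(f))\leq\LL_s(f)$ and $\LL_s(\sigma'(A))\leq\LL^k_s(A)$ for all $s$, $f$ and $A$;
\item $T'\sigma'$ and $\sigma'T'$ are matricial $Ck^{-1/2}$-approximations;
\item $\|T'(f)-T(f)\|\leq Ck^{-1/2}\LL_s(f)$ for all $s$ and $f$.
\end{enumerate}
\end{thm}
\begin{proof}
By \eqref{eq:clifford} and \eqref{eq:A2}, the pair $(\A_k,\LL^k)$ has uniformly finite diameter. This suffices, because $\A_k$ is finite dimensional. For $C^\infty(M)$ we use the estimate $\|f-\bar f\|\leq C\,\LL_s(f)$ together with \eqref{eq:berezin}.

Since $T$ and $\sigma$ are completely contractive, \eqref{eq:corrT} and \eqref{eq:A3} give
\[
\LL^k_s(T(f))\leq(1+\eta)\LL_s(f)\qquad\text{and}\qquad\LL_s(\sigma(A))\leq(1+\eta)\LL^k_s(A),
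\]
with $\eta=Ck^{-1/2}$. The ucp map $\Theta(f)=(f+\eta\bar f)/(1+\eta)$ divides $\LL_s$ by $1+\eta$, and it satisfies $\|f-\Theta(f)\|\leq Ck^{-1/2}\LL_s(f)$. Put $T'=T\Theta$ and $\sigma'=\Theta\sigma$. Then (1) and (3) hold, and (2) follows from \eqref{eq:berezin} and \eqref{eq:A1}.
\end{proof}

\section{Convergence of quantum metric spaces}
We now turn the approximations into distance estimates. Two subsets of a normed space are called \emph{$\ep$-close} if each point of either set is at distance at most $\ep$ from some point of the other.

\subsection{Upper bounds}
\begin{lemma}\label{l:criterion}
Let $(\X,L)$ and $(\X',L')$ be compact quantum metric spaces, and let $\alpha:\X\to\X'$ and $\beta:\X'\to\X$ be ucp. Suppose that $\alpha(\B(L))$ and $\B(L')$ are $\ep$-close, and that $\|a-\beta\alpha(a)\|\leq\ep$ for all $a\in\B(L)$. Then $\dist_q\leq\dist_c\leq2\ep$.
\end{lemma}
\begin{proof}
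Put $\widetilde L(a,a')=\max\{L(a),L'(a'),\ep^{-1}\|a'-\alpha(a)\|\}$. By the closeness assumption and \cite[Theorem 5.2]{Rie:GHQ}, this is an admissible Lip-norm. If $\widetilde L(a,a')\leq1$, then $\|a'-\alpha(a)\|\leq\ep$ and $\|a-\beta(a')\|\leq2\ep$. Thus a ucp map $\varphi$ on $\X'$ is within $\ep$ of $\varphi\alpha$, and a ucp map $\psi$ on $\X$ is within $2\ep$ of $\psi\beta$.
\end{proof}

\begin{lemma}\label{l:bridge}
Let $L'$ be a Leibniz Lip-norm on $\A_k$, and let $\ep\geq k^{-1/2}$. If $T(\B(\Lip_G))$ and $\B(L')$ are $\ep$-close, then $\dist_q$, $\dist_c$ and $\Lambda$ between $(\A_k,L')$ and $(M,G)$ are all at most $C\ep$.
\end{lemma}
\begin{proof}
For $f\in\B(\Lip_G)$, the estimate \eqref{eq:coherent} gives $\|f-\sigma T(f)\|\leq C\ep$. Lemma \ref{l:criterion} therefore bounds $\dist_q$ and $\dist_c$.

For the propinquity, let $\mathfrak D=C(M,\A_k)$, and let $P\in\mathfrak D$ be the projection $p\mapsto P_p$. Suppose that $f\in\B(\Lip_G)$ and $A\in\B(L')$ satisfy $\|A-T(f)\|\leq\ep$. By \eqref{eq:coherent},
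\[
\|fP-PA\|=\sup_p\|(A-f(p))P_p\|\leq C\ep ,
\]
which gives the first condition on $P$. For such a pair we also have $\|A-T\sigma(A)\|\leq C\ep$, so this inequality holds on all of $\B(L')$.

A probability measure $\lambda$ on $M$ defines the state $F\mapsto\int\Tr(F(p)P_p)\,d\lambda(p)$ on $\mathfrak D$. This state takes the value $1$ on $P$, and its restrictions to the two algebras are $\lambda$ and $\lambda\sigma$. Every state $\varphi$ of $\A_k$ is within $C\ep$ of $\lambda\sigma$, where $\lambda=\varphi T$. This gives the second condition.
\end{proof}

\begin{thm}\label{t:upper}
Each of the distances $\dist_q$, $\dist_c$ and $\Lambda$ between $(\A_k,\LL^k_1)$ and $(M,G)$ is at most $Ck^{-1/2}$.
\end{thm}
\begin{proof}
We use Theorem \ref{t:matrix}. If $A\in\B(\LL^k_1)$, then $f=\sigma'(A)$ belongs to $\B(\Lip_G)$ and $\|A-T(f)\|\leq Ck^{-1/2}$. If $f\in\B(\Lip_G)$ is smooth, then $T'(f)$ belongs to $\B(\LL^k_1)$ and lies within $Ck^{-1/2}$ of $T(f)$. The smooth functions are uniformly dense in $\B(\Lip_G)$, so Lemma \ref{l:bridge} applies.
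\end{proof}

\subsection{Lower bounds}
No choice of classical space improves this rate. The reason is that the minimum of two Lipschitz functions is again Lipschitz, whereas two nearby coherent states have no approximate minimum. Since $\dist_q\leq\dist_c$ and $\dist_q\leq2\Lambda$, the next theorem completes the proof of part (2) of Theorem \ref{t:main}.

\begin{thm}
There is a constant $c>0$ such that the quantum Gromov--Hausdorff distance from $(\A_k,\LL_1^k)$ to every compact metric space is at least $ck^{-1/2}$.
\end{thm}
\begin{proof}
Choose $p,q\in M$ with $d(p,q)=k^{-1/2}$, and put $t=\|P_pP_q\|$. Theorem \ref{t:bergman} shows that $t\to e^{-\pi/2}$ as $k\to\infty$. By \eqref{eq:coherent}, we have $\|[X_j,P_p]\|\leq Ck^{-1/2}$, and likewise for $q$. There is thus a constant $c_1>0$ such that, with $u=c_1k^{-1/2}$, both $A=uP_p$ and $A'=uP_q$ belong to $\B(\LL^k_1)$.

Suppose that the distance to some compact metric space is less than $\ep$, and choose an admissible Lip-norm $\widetilde L$ with $h_1<\ep$. Comparing states gives the following principle. If $\widetilde L(y,Y)\leq\lambda$ and one of $y,Y$ is bounded below by a real number $a$, then the other is bounded below by $a-\lambda\ep$.

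Choose functions $f,f'$ with $\widetilde L(f,A)\leq2$ and $\widetilde L(f',A')\leq2$. They take their values in $[-2\ep,u+2\ep]$. The function $z=\min\{f,f'\}$ has Lipschitz constant at most $2$, so there is a selfadjoint $Z\in\A_k$ with $\widetilde L(z,Z)\leq3$. We have
\[
z\geq-2\ep,\qquad f-z\geq0,\qquad f'-z\geq0,\qquad z-f-f'\geq-u-2\ep ,
\]
and therefore
\[
Z\geq-5\ep,\qquad A-Z\geq-5\ep,\qquad A'-Z\geq-5\ep,\qquad Z-A-A'\geq-u-9\ep .
\]

Put $\eta=9\ep/u$, and let $W$ be the compression of $Z/u+\eta$ to the plane spanned by the two coherent states. On this plane,
\[
W\geq0,\qquad W\leq P_p+2\eta,\qquad W\leq P_q+2\eta,\qquad W\geq P_p+P_q-1 .
\]
The eigenvalues of $P_p+P_q$ are $1\pm t$. The first and last inequalities give $\Tr(W)\geq t$, and the first three give
\[
(1-t)\Tr(W)\leq\Tr\big(W(1-P_p)\big)+\Tr\big(W(1-P_q)\big)\leq4\eta .
\]
Hence $\ep\geq ut(1-t)/36$, which proves the theorem.
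\end{proof}

\subsection{An intrinsic seminorm}
The embedding can be eliminated by using all Hamiltonians at once. Define
\[
L^{\rm int}_k(A)=\sup\big\{\|\delta_h(A)\|\mid h\in C^\infty(M,\rr),\ \|dh\|_\infty\leq1\big\}\qquad A\in\A_k .
\]
This is a finite $*$-invariant Leibniz seminorm, and it depends only on the quantization.

\begin{thm}\label{t:intrinsic}
For large $k$, the pair $(\A_k,L^{\rm int}_k)$ is a compact quantum metric space. It converges to $(M,g)$ for $\dist_q$, $\dist_c$ and $\Lambda$.
\end{thm}
\begin{proof}
Choose the embedding $x$ to be isometric for $g$, so that $G=g$. For every unit vector $v\in\rr^m$, the function $h=\langle v,x\rangle$ satisfies $\|dh\|_\infty\leq1$. Hence $\|\sum_jv_j\delta_j(A)\|\leq L^{\rm int}_k(A)$. Together with \eqref{eq:A2}, this proves the first claim.

Let $A\in\B(L^{\rm int}_k)$. Applying \eqref{eq:A3} and taking the supremum over $v$, we get $\Lip_g(\sigma(A))\leq1+Ck^{-1/2}$. After shrinking $\sigma(A)$ towards its mean, \eqref{eq:A1} shows that $A$ lies within $Ck^{-1/2}$ of $T(\B(\Lip_g))$.

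Conversely, let $\ep>0$. By the Arzel\`a--Ascoli theorem and smoothing, there are finitely many smooth real functions $f_l$ with $\Lip_g(f_l)<1$ which are $\ep$-dense in $\B(\Lip_g)$ modulo constants. We have $\delta_h(T(f_l))=-\delta_{f_l}(T(h))$. Applying \eqref{eq:corrT} with the Hamiltonian $f_l$ gives
\[
L^{\rm int}_k(T(f_l))\leq\Lip_g(f_l)+C_lk^{-1/2}\leq1
\]
for large $k$. Thus $T(\B(\Lip_g))$ and $\B(L_k^{\rm int})$ are $\ep$-close for large $k$, and Lemma \ref{l:bridge} applies.
\end{proof}

\subsection{Products}
Our estimates hold at all matrix levels, so they can be tensored, as in \cite{Kaa}.

\begin{thm}\label{t:product}
Let $(\Y,\KK)$ be a matrix compact quantum metric space. Equip $\A_k\otimes\Y$ with the maximum of $\LL^k\otimes1$ and $1\otimes\KK$, and equip $C^\infty(M)\otimes\Y$ with the maximum of $\LL\otimes1$ and $1\otimes\KK$. The quantum Gromov--Hausdorff distance between these two spaces is at most $Ck^{-1/2}$, where $C$ is independent of $\Y$.
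\end{thm}
\begin{proof}
Consider the ucp maps $\alpha=T'\otimes1$ and $\beta=\sigma'\otimes1$. They commute with the slice maps $1\otimes\varphi$. By Theorem \ref{t:matrix}, they therefore do not increase the seminorms coming from the first factor. For the same reason, $\alpha\beta$ and $\beta\alpha$ differ from the identity by at most $Ck^{-1/2}$ times these seminorms. The maps $\alpha$ and $\beta$ do not increase $1\otimes\KK$ either, because $\psi T'$ and $\psi\sigma'$ are ucp whenever $\psi$ is. Lemma \ref{l:criterion} now gives the result.
\end{proof}

\section{Convergence of Dirac operators}
In this last section we prove the remaining claims of Theorem \ref{t:main}, using the case $r=2$ of our estimates. The maps $T$, $\sigma$ and $\delta_j$ act componentwise on vectors with coefficients in $\Sigma$. We begin with an elliptic estimate for $D_k$ which is uniform in $k$.

\begin{lemma}\label{l:garding}
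For all $\Psi\in\A_k\otimes\Sigma$ we have $\|\delta\Psi\|_2\leq C\big(\|D_k\Psi\|_2+\|\Psi\|_2\big)$.
\end{lemma}
\begin{proof}
We have $D_k^2=-\sum_j\delta_j^2-\sum_{j<l}[\delta_j,\delta_l]\otimes\gamma_j\gamma_l$. It suffices to show that
\begin{equation}\label{eq:bracket}
\big\|[\delta_j,\delta_l](A)\big\|_2\leq C\|\delta A\|_2\qquad A\in\A_k .
\end{equation}
Indeed, this gives $\|\delta\Psi\|_2^2\leq\|D_k\Psi\|_2^2+C\|\Psi\|_2\|\delta\Psi\|_2$, which implies the lemma.

Put $h=\xi_j(x_l)$. By \eqref{eq:defect}, we have $\delta_j(X_l)=T(h)+k^{-1/2}K$, where $K=\Pi K\Pi$ is localized. Hence
\[
[\delta_j,\delta_l](A)=(i\hbar)^{-1}[\delta_j(X_l),A]=\delta_h(A)-2\pi ik^{1/2}[K,A].
\]
Write $A=T(f)+B$ with $f=\sigma(A)$. By Theorem \ref{t:approx} and \eqref{eq:corrT},
\[
\|df\|_2+k^{1/2}\|B\|_2+\|\delta B\|_2\leq C\|\delta A\|_2 .
\]

There are four terms to estimate. First, $\|\delta_h(T(f))\|_2\leq C\|df\|_2$ by \eqref{eq:corrT}. Second, $[K,T(f)]=\Pi[K,f]\Pi$ has norm at most $Ck^{-1/2}\|df\|_2$. Third, $\|[K,B]\|_2\leq C\|B\|_2$. For the last term, we use $|h(p)-h(q)|\leq C|x(p)-x(q)|$ and the fact that $\|\cdot\|_2$ is computed from the kernel. With \eqref{eq:position}, this gives
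\[
\|\delta_h(B)\|_2\leq\hbar^{-1}\|[h,B]\|_2\leq Ck\max_{1\leq a\leq m}\|[x_a,B]\|_2\leq C\big(\|\delta B\|_2+k^{1/2}\|B\|_2\big).
\]
These four estimates prove \eqref{eq:bracket}.
\end{proof}

\begin{thm}
As operators on the Hilbert space $\A_k\otimes\Sigma$, we have
\[
\big\|(D_k+i)^{-1}-T(D+i)^{-1}\sigma\big\|\leq Ck^{-1/2}.
\]
If $a<b$ are real numbers outside the spectrum of $D$, then for all large $k$ the operators $D_k$ and $D$ have the same number of eigenvalues in $(a,b)$, counted with multiplicity.
\end{thm}
\begin{proof}
Put $R=(D+i)^{-1}$ and $R_k=(D_k+i)^{-1}$. The operator $R$ is bounded from $L^2$ to $H^1$, and the estimates \eqref{eq:berezin} and \eqref{eq:corrT} extend to $H^1$ by density. Therefore
\begin{equation}\label{eq:resolvent}
\|\sigma TR-R\|\leq Ck^{-1/2}\quad\text{and}\quad\|TR-R_kT\|=\|R_k(D_kT-TD)R\|\leq Ck^{-1/2}.
\end{equation}
The operator $T\sigma$ is selfadjoint, since
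\[
k^{-n}\Tr\big(B^*\,T\sigma(A)\big)=k^{-n}\int\overline{B(p,p)}\,A(p,p)\,\rho(p)^{-1}dp .
\]
By \eqref{eq:A1} and Lemma \ref{l:garding}, we get $\|R_k(1-T\sigma)\|=\|(1-T\sigma)R_k^*\|\leq Ck^{-1/2}$. The first claim now follows from
\[
R_k-TR\sigma=R_k(1-T\sigma)+(R_kT-TR)\sigma .
\]

The spectra of $R$ and $R_k$ lie on the circle $\{(t+i)^{-1}\mid t\in\rr\}\cup\{0\}$. Choose a contour which meets this circle only at the points with $t=a$ and $t=b$, and which encloses exactly the arc where $a<t<b$. By \eqref{eq:resolvent}, for large $k$ the resolvent of $\sigma TR$ is uniformly bounded on the contour, and the Riesz projections of $\sigma TR$ and $R$ have the same rank.

The operators $\sigma TR$ and $TR\sigma$ have the same non-zero eigenvalues, with the same algebraic multiplicities. The identity
\[
(\zeta-TR\sigma)^{-1}=\zeta^{-1}\big(1+TR(\zeta-\sigma TR)^{-1}\sigma\big)
\]
shows that the resolvent of $TR\sigma$ is also uniformly bounded on the contour. By the first claim, the Riesz projections of $TR\sigma$ and $R_k$ then have the same rank for large $k$. This proves the second claim and completes the proof of Theorem \ref{t:main}.
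\end{proof}

\end{document}
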